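\documentclass{amsart}
\usepackage{amssymb,array,longtable,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\DD{{\mathcal D}}
\def\Cl{{\rm Cl}}
\def\conv{{\rm conv}}
\def\cone{{\rm cone}}
\newcommand{\rows}[1]{\begin{array}{c}#1\end{array}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\title[Canonical threefold singularities with a two-torus action]
{A short proof of the classification of canonical threefold singularities with a two-torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14L30, 52B20}
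\keywords{Canonical singularities, torus actions, polyhedral divisors}

\begin{document}

\begin{abstract}
Braun and H\"attig classified the non-Gorenstein canonical threefold singularities with an action of a two-dimensional torus. We give a short proof of the complete classification. It uses the toric case, due to Ishida and Iwashita, but neither Mori's list of terminal singularities nor the theory of $k$-empty polytopes. It also corrects the list: several of the original entries are not canonical, and four singularities have to be added.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the classification, due to Braun and H\"attig~\cite{BH}, of the canonical threefold singularities of Gorenstein index $\imath\ge2$ on which a two-dimensional torus acts. For background on canonical singularities we refer to~\cite{Re}.

A \emph{singularity with a two-torus action} is a normal affine threefold $X$ over $\CC$ with an effective action of $(\CC^*)^2$ and a point lying in all orbit closures. It has \emph{complexity one} if it is not toric. This is the setting of~\cite{BH}, and no germs are lost by it. Indeed, the non-Gorenstein points of a canonical threefold are isolated, hence fixed, and if there are non-constant invariant functions, then all germs are toric~\cite[\S2]{LS}. The earlier work closest to ours is the following.

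\begin{center}
\begin{tabular}{l|c}
terminal & \cite{Mori}\\ \hline
canonical, toric & \cite{Morr,II}\\ \hline
canonical, isolated cyclic quotients of hypersurfaces & \cite{HT}\\ \hline
log terminal or compound du Val, complexity one & \cite{ABHW}\\ \hline
canonical, complexity one & \cite{BH}
\end{tabular}
\end{center}

To state the result, we recall from~\cite{AH,HS} how these varieties and their Cox rings are built.

\begin{construction}\label{constr}
Fix distinct points $p_0,\dots,p_r\in\PP^1$, where $r\ge2$. For each $i$ fix a finite \emph{block} $B_i$ of primitive vectors $(l;v)\in\ZZ_{\ge0}\times\ZZ^2$, not all of \emph{height} $l=0$. Let $\sigma\subseteq\QQ^2$ be the cone generated by the vectors of height zero and all sums $v_0/l_0+\dots+v_r/l_r$, where $(l_i;v_i)\in B_i$ and $l_i>0$. We require these sums to be non-zero and $\sigma$ to be pointed and two-dimensional. Then
\[
\DD=\sum\Delta_i\otimes p_i,\qquad \Delta_i=\conv\bigl(v/l:\ (l;v)\in B_i,\ l>0\bigr)+\sigma,
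\]
is a polyhedral divisor and defines a singularity $X=X(\DD)$ with a two-torus action.

The \emph{columns} are the given vectors that yield a vertex of some $\Delta_i$ or a ray of $\sigma$ missing $\sum\Delta_i$. Let $\mathbf e_1,\dots,\mathbf e_r$ be a basis of $\ZZ^r$ and $\mathbf e_0=-\mathbf e_1-\dots-\mathbf e_r$. Writing each column $(l;v)\in B_i$ as $(l\mathbf e_i,v)$ gives a matrix $P$.

The Cox ring of $X$ has one generator $T_j$ per column. It is graded by $\Cl(X)={\rm coker}\,P^*$, and $Q$ denotes the matrix of degrees. Each block defines a monomial $M_i$ whose exponents are the heights. The relations are the linear relations among linear forms vanishing at $p_0,\dots,p_r$, imposed on $M_0,\dots,M_r$. For $r=2$ this is the single relation $M_0+M_1+M_2$.
\end{construction}

We also record the \emph{canonical multiplicity} $\zeta\in\ZZ_{\ge1}$ of~\cite{ABHW}; see Section~\ref{sec:two}.

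\begin{theorem}\label{th:few}
A singularity with a two-torus action is canonical of index $\imath\ge2$ if and only if it is listed below or belongs to a series of Theorem~\ref{th:many}. There is one variable for each column of $Q$, and $j,j'\in\{0,1\}$. The last column gives the numbers used in~\cite{BH}.

{\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{2pt}
\setlength{\arraycolsep}{1pt}
\begin{longtable}{c|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|c}
No.& M_0,\dots,M_r&\Cl(X)&\text{rows of }Q&\imath&\text{conditions}&\cite{BH}\\ \hline
1&\text{toric}&\ZZ\times\ZZ/2g&\rows{\frac1g(-n-n',2n',-n-n',2n)\\(a+g,-2a-b,a,b)}&2&n,n'\ge1&1\\ \hline
2&\text{toric}&\ZZ/\imath n&(1,-1,an)&\imath&\rows{n\ge1\\ \gcd(a,\imath)=1}&2\\ \hline
3&\text{toric}&\ZZ/4n&(1,2n+1,-2)&2&n\ge2&3\\ \hline
4&\text{toric}&\ZZ/14&(1,9,11)&2&&4\\ \hline
5&\text{toric}&\ZZ/9&(1,4,7)&3&&5\\ \hline
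6&T_1^2,T_2^{n\zeta-2},T_3T_4&\ZZ/2n&(n-1,1,-1,-1)&2&n\ge2,\ 4\mid\zeta&30\\ \hline
7&T_1^{n\zeta-1},T_2T_3,T_4T_5&\ZZ\times\ZZ/2n&\rows{(0,1,-1,-1,1)\\(1,0,n-1,-1,n)}&2&\rows{n\ge2,\ \zeta\text{ odd}\\ n\zeta\ge3}&26, 54\\ \hline
8&T_1^2,T_2^{3\zeta-2},T_3T_4&\ZZ/6&(1,2,3,5)&2&\zeta\ge2&21, 33\\ \hline
9&T_1^2,(T_2T_5)^{3\zeta-2},T_3T_4&\ZZ\times\ZZ/6&\rows{(0,-1,1,-1,1)\\(1,2,3,5,0)}&2&\zeta\ge2&36\\ \hline
10&T_1^2,T_2^{3\zeta-2}T_5^{\zeta-2},T_3T_4&\ZZ\times\ZZ/2&\rows{(2,1,-3,7,-3)\\(1,0,1,1,0)}&2&\zeta\ge2&37\\ \hline
11&T_1^2,T_2^{3\zeta-2},T_3T_4&\ZZ/12&(2,4,5,11)&2&\zeta\ge2&35\\ \hline
12&T_1^2,T_2^{3\zeta-2},T_3T_4,T_5T_6&\ZZ\times\ZZ/6&\rows{(0,0,1,-1,-1,1)\\(1,2,3,5,2,0)}&2&\zeta\ge2&34\\ \hline
13&T_1^4,T_2^{3\zeta-4},T_3T_4&\ZZ/6&(1,2,5,5)&2&\zeta\ge3\text{ odd}&25, 32\\ \hline
14&T_1^2,T_2^{5\zeta-2},T_3T_4&\ZZ/10&(3,2,9,7)&2&\zeta\ge1&9, 22, 31\\ \hline
15&T_1^4,T_2^4,T_3T_4&\ZZ/8&(3,1,7,5)&2&\zeta=2&20\\ \hline
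16&T_1^3,T_2^{2\zeta-3},T_3T_4&\ZZ/6&(1,3,4,5)&3&\zeta\ge3&24, 48\\ \hline
17&T_1^2,T_2^{\zeta-2},T_3T_4&\ZZ/4&(1,2,3,3)&4&\zeta\ge5\text{ odd}&55\\ \hline
18&T_1^2,T_2^2,T_3T_4&\ZZ/8&(5,1,7,3)&4&\zeta=2&23\\ \hline
19&T_1^3,T_2^3T_4,T_3^2&\ZZ/2&(0,1,1,1)&2&\zeta=1&6\\ \hline
20&T_1^3T_5,T_2^3T_4,T_3^2&\ZZ\times\ZZ/2&\rows{(3,3,4,-1,-1)\\(0,1,1,1,0)}&2&\zeta=1&7\\ \hline
21&T_1^3,T_2^3,T_3^2T_4^j&\ZZ/3&(2+j,1,2j,1+j)&3&\zeta=3&15, 16\\ \hline
22&T_1^4,T_2^2,T_3^3T_4^j&\ZZ/2&(1+j,1,j,1)&2&\zeta=2&10, 11\\ \hline
23&T_1^4,T_2^2,T_3^3T_4^jT_5^{j'}&\ZZ\times\ZZ/2&\rows{(a,2a,a+2,-1,-1)\\(1+j,1,j,1,0)}&2&\rows{\zeta=2\\a=6-j-j'}&12--14\\ \hline
24&T_1^{2k},T_2^2,T_3^2&(\ZZ/2)^2&\rows{(1,k,k-1,0)\\(0,1,1,1)}&2&\zeta=2,\ k\ge2&27\\ \hline
25&T_1^{2k},T_2^2,T_3^2&\ZZ\times(\ZZ/2)^2&\rows{(2,2k,2k,-1,-1)\\(1,k,k-1,0,0)\\(0,1,1,1,0)}&2&\zeta=2,\ k\ge2&28\\ \hline
26&T_1^4,T_2^2,T_3^2T_4&\ZZ/4&(1,0,3,2)&2&\zeta=2&17\\ \hline
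27&T_1^4,T_2^2,T_3^2T_4T_5&\ZZ\times\ZZ/4&\rows{(1,2,3,-1,-1)\\(1,0,3,2,0)}&2&\zeta=2&18\\ \hline
28&T_1^4,T_2^2,T_3^2T_5&\ZZ\times\ZZ/2&\rows{(3,6,7,-2,-2)\\(0,1,1,1,0)}&2&\zeta=2&19\\ \hline
29&T_1^{2k+1},T_2^2,T_3^2&\ZZ/4&(2,1,3,1)&4&\zeta=2,\ k\ge1&29\\ \hline
30&T_1^3,T_2^2T_4,T_3^2&\ZZ/3&(2,1,0,1)&3&\zeta=1&8
\end{longtable}}

\noindent In No.~1 we have $g=\gcd(2n,n+n')=2na+(n+n')b$.
\end{theorem}

\begin{theorem}\label{th:many}
The remaining canonical singularities of index $\imath\ge2$ with a two-torus action belong to the four series below, and all members of these series are canonical. The letter $b$ stands for arbitrary integers. Every block not displayed is of the form $\{(1;0,0),(1;d_i,0)\}$ with $d_i\ge1$.
\begin{itemize}
\item[31.] $B_0=\{(m;0,\mu),(m;b,\mu)\}$ and $B_1=\{(k\imath;a,\imath\mu')\}$, where $m,k\ge1$, $m\mu'+k\mu=1$ and $\gcd(a,\imath)=1$. Here $\imath$ is arbitrary and $\zeta=m+k\imath$.
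\item[32.] $B_0=\{(2k;1,2\mu)\}$, and $B_1$ consists of $(2k';1,2\mu')$ and possibly vectors $(k'-k;b,\mu+\mu')$, where $1\le k\le k'$ and $k\mu'+k'\mu=1$. Here $\imath=2$ and $\zeta=k+k'$.
\item[33.] $B_0$ consists of vectors $(l;b,1-l)$ with varying $l\ge0$, while $B_1=\{(2;-1,0)\}$ and $B_2=\{(2;1,2)\}$. Here $\imath=\zeta=2$.
\item[34.] $B_0$ consists of vectors $(2k+1;b,-k)$ with varying $k\ge0$, while $B_1=\{(2;-1,0)\}$ and $B_2$ consists of vectors $(2;b,1)$. Here $\imath=2$ and $\zeta=4$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Apart from Nos.~2 and~31, every canonical threefold singularity with a two-torus action has index at most four.
\end{corollary}

These theorems answer the same question as the two classification theorems of~\cite{BH}, under the same hypotheses. The lists printed there cannot be proved verbatim, since they contain non-canonical entries and omit four singularities. Remark~\ref{rem:compare} gives the details.

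The proof in~\cite{BH} runs through normal forms indexed by $\zeta$ and a platonic triple. It relies on a study of $k$-empty polygons, on the toric classification~\cite{II} and on Mori's classification~\cite{Mori}. Of these we keep only~\cite{II}, and we make no case distinction on $\zeta$.

If at most two blocks have height greater than one, we project along a distinguished lattice direction. Then either $X$ degenerates to a canonical toric singularity, or one inequality on a plane lattice leaves eight possibilities. If three blocks have height greater than one, then in suitable coordinates all lattices involved depend on one rational number, and three test points determine it. All computations can be done by hand.

Several ingredients are borrowed. Lemma~\ref{le:basic} restates facts on the anticanonical complex used in~\cite{BHHN,ABHW,BH}. Starting from one highest column per block, and excluding lattice points by Farey sequences, both follow~\cite{BH}. The degeneration is the Minkowski sum construction of~\cite{Al,IV}. Inequality~\eqref{eq:star} is a form of the weight condition of Mori and Reid~\cite{Mori,Re} for quotients of hypersurfaces. The isolated quotients of this kind were treated by Hayakawa and Takeuchi~\cite{HT}, who in particular found No.~18.

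\section{Threefold singularities with a two-torus action}\label{sec:two}

\subsection{Polyhedral divisors}
Put $N=\ZZ^2$. We use the following standard facts; see \cite{AH}, \cite[\S3]{PS} and \cite[\S\S1--4]{LS}.

\begin{enumerate}
\item A canonical singularity with a two-torus action is $X(\DD)$ for some $\DD=\sum\Delta_p\otimes p$ on $\PP^1$. The polyhedra $\Delta_p$ have a common pointed two-dimensional tail cone $\sigma$, almost all of them equal $\sigma$, and $\sum\Delta_p\subsetneq\sigma$. Translating the $\Delta_p$ by lattice vectors with sum zero does not change $X$. If at most two $\Delta_p$ are not lattice translates of $\sigma$, then $X$ is toric.

\item The \emph{leaf} $C_p\subseteq\QQ\times N_\QQ$ is the cone generated by $\{1\}\times\Delta_p$ and $\{0\}\times\sigma$. The invariant prime divisors correspond to the \emph{columns}. These are the primitive generators $(l;v)$ of the rays of the $C_p$ with $l>0$ and of the rays of $\sigma$ missing $\sum\Delta_p$. Along such a divisor, the semi-invariant given by $w\in N^*$ and $\varphi\in\CC(\PP^1)^*$ has order $w(v)+l\,{\rm ord}_p\varphi$. If $K_{\PP^1}=\sum k_pp$, then $K_X$ has coefficient $l(k_p+1)-1$. Invariant Cartier divisors are principal.

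\item Regular subdivisions of the leaves that agree on $\sigma$ define resolutions of~$X$. On these, the two formulas of (2) hold for all rays.
\end{enumerate}

\begin{lemma}\label{le:crit}
The variety $X(\DD)$ is $\QQ$-Gorenstein if and only if there are rational linear forms
\[
A_p(l;v)=u(v)+c_pl,\qquad c_p=1\text{ for almost all }p,\qquad \sum(1-c_p)=2,
\]
with value one on all columns. Its index $\imath$ is then the common denominator of the~$A_p$. It is canonical if and only if each $A_p$ is at least one on the non-zero lattice points of $C_p$.
\end{lemma}

\begin{proof}
Put $u=w/k$ and $c_p=1+k_p+{\rm ord}_p(\varphi)/k$. By (2), the semi-invariant given by $w,\varphi$ has divisor $-kK_X$ exactly when $A_p=1$ on all columns. Every divisor of degree zero on $\PP^1$ is principal, which proves the first two claims. By (3), a primitive $z\in C_p$ defines a divisor of discrepancy $A_p(z)-1$.
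\end{proof}

We write $A$ for all the $A_p$. The canonical multiplicity is given by $u(N)=(\zeta/\imath)\ZZ$.

\subsection{The anticanonical complex}
Let $X$ be canonical. The polygons $\Pi_p=C_p\cap\{A=1\}$ share the edge $I=\sigma\cap\{A=1\}$, and together they form the boundary of the anticanonical complex. The \emph{height} $m_p$ of a leaf is the maximum of $l$ on $\Pi_p$, so that $A\ge l/m_p$ on $C_p$. A column attaining it is a \emph{top column}. We call the leaf \emph{multiple} if $m_p\ge2$.

\begin{lemma}\label{le:basic}
Let $X$ be canonical.
\begin{enumerate}
\item Let $(l_p;v_p)\in\Pi_p$ be points with $l_p>0$, almost all equal to $(1;0)$. Then
\[
\chi:=2-\sum(1-1/l_p)>0\qquad\text{and}\qquad \chi^{-1}\sum v_p/l_p\in I.
\]
Each endpoint of $I$ is a column or arises in this way from columns.
\item If $\Pi_p$ contains two lattice points, then $A$ is integral on the lattice points of the plane they span.
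\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum lies in $\sum\Delta_p\subseteq\sigma\setminus\{0\}$, and $u$ takes on it the value $\sum(1/l_p-c_p)=\chi$. A ray of $\sigma$ that meets $\sum\Delta_p$ contains a vertex of it, which is a sum of vertices.

(2) Take the two points adjacent on their line. The triangle they form with the origin has no further lattice points, so they are a lattice basis of the plane.
\end{proof}

By (1), there are at most three multiple leaves.

\section{Polytopes}

\subsection{Canonical lattice polytopes}
The following is the only classification result we quote.

\begin{theorem}[{\cite[Thm.~3.6]{II}}]\label{th:II}
Let $\mathsf P$ be a lattice polygon and $\imath\ge2$. Suppose that all non-zero lattice points of $\conv(0,\mathsf P\times\{\imath\})$ have last coordinate $\imath$. Then, up to ${\rm GL}_2(\ZZ)$ and translation by $\imath\ZZ^2$, the vertices of $\mathsf P$ are one of the following.
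\begin{itemize}
\item[(i)] $(0,1),(1,1+n),(2,1),(1,1-n')$, with $n,n'\ge1$ and $\imath=2$.
\item[(ii)] $(0,1),(n,1),(a,0)$, with $n\ge1$ and $\gcd(a,\imath)=1$.
\item[(iii)] $(0,1),(2,1),(1,1+n)$, with $n\ge2$ and $\imath=2$.
\item[(iv)] $(1,-2),(-1,-1),(2,1)$, with $\imath=2$.
\item[(v)] $(1,-1),(0,-1),(2,2)$, with $\imath=3$.
\end{itemize}
Conversely, all these polygons have the stated property.
\end{theorem}

Only the horizontal edges in (ii) and (iii) can have lattice length greater than one.

\subsection{An inequality on a lattice triangle}\label{sub:plane}
Let $\Lambda\subseteq\QQ^2$ be a lattice containing $\ZZ^2=\ZZ E_0\oplus\ZZ E_1$ with index $\delta$. Fix positive integers $d,m_0,m_1$, and for $w=(s,t)$ put
\[
A(w)=s+t,\qquad l(w)=m_0s-m_1t,\qquad f(w)=d\min(m_0s,m_1t).
\]
We assume $l(\Lambda)=\ZZ$. The set
\[
S=\{w\in\Lambda:\ s,t\ge0,\ 0<A(w)<1\}
\]
splits into $S_+,S_0,S_-$ according to the sign of $l$. Let $x,y\colon\Lambda/\ZZ^2\to\QQ/\ZZ$ be homomorphisms with $x+y\equiv dm_0s$, and represent their values in $[0,1)$. Throughout this subsection we assume
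\begin{equation}\label{eq:star}
f(w)<x(w)\qquad\text{for all }w\in S.
\end{equation}
Then $x+y=1+f$ on $S$. So the condition is symmetric in $x$ and $y$, and $f\le1-2/\delta$ on $S$. We speak of \emph{type} $\frac1\delta(s,t,x,y)$ if $\Lambda/\ZZ^2$ has a generator on which the four functions take the displayed values.

\begin{lemma}\label{le:farey}
Let $w\in S$ have order $h$ modulo $\ZZ^2$, and suppose $f(w)\ge A(w)$. Put $F=hf(w)$ and $\alpha=hA(w)$, and let $K$ be the largest integer with $Kw\in S$. Then
\[
K(F+1)+1\le h\le(K+1)\alpha\qquad\text{and}\qquad F\le2\alpha-2.
\]
Call $w$ \emph{tight} if $K(F+1)+1=h$. In that case $x(w)$ or $y(w)$ equals $1-1/h$. If $F=2\alpha-2$, then $w$ is tight and $h=2\alpha$.
\end{lemma}

\begin{proof}
The bound $h\le(K+1)\alpha$ holds by the choice of $K$. Thus $J=[1-x(w),y(w)]$ has length $f(w)\ge1/(K+1)$. By~\eqref{eq:star} for $w,\dots,Kw$, the interval $J$ contains no fraction with denominator at most $K$. Neighbours in the $K$-th Farey sequence with denominators $k,k'\ge2$ have distance $1/kk'\le1/(k+k')\le1/(K+1)$. So $J$ lies in the first or the last gap.

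After exchanging $x$ and $y$ if necessary, we have $J\subseteq(0,1/K)$. The endpoints of $J$ lie in $\frac1h\ZZ$. Hence $K(F+1)<h$, and in the tight case $J$ begins at $1/h$. The two bounds on $h$ give $K(F+1-\alpha)\le\alpha-1$, and the remaining claims follow.
\end{proof}

\begin{proposition}\label{prop:plane}
Suppose that $S_+$ and $S_-$ are non-empty. Then $m_0,m_1\ge2$. Up to exchanging $E_0$ with $E_1$ and $x$ with $y$, either $\Lambda=\frac12\ZZ^2$ or one of the following holds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
&\text{type}&\text{condition}&\delta S\\ \hline
\rm(a)&\frac16(1,2,3,5)&dm_0=2&(3,0),(1,2)\\
\rm(b)&\frac16(1,2,5,5)&dm_0=4&(3,0),(1,2)\\
\rm(c)&\frac1{10}(3,2,9,7)&dm_0=2&(5,0),(3,2),(1,4)\\
\rm(d)&\frac18(3,1,7,5)&d=1,\ m_0=m_1=4&(3,1),(1,3)\\
\rm(e)&\frac16(1,3,4,5)&dm_0=3&(2,0),(4,0),(1,3)\\
\rm(f)&\frac14(1,2,3,3)&dm_0=2&(2,0),(1,2)\\
\rm(g)&\frac18(5,1,7,3)&d=1,\ m_0=m_1=2&(5,1),(2,2),(1,5)
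\end{array}
\]
Conversely, each row satisfies~\eqref{eq:star}.
\end{proposition}

\begin{proof}
The converse is checked on the last column. We have $-m_1<l<m_0$ on $S$, so $m_0,m_1\ge2$. We first settle two situations that occur repeatedly.

\case{Step 1: a half point.}
Suppose that $\Lambda$ is generated by $w_0=(1/2,0)$ and $w_1=(n-i,2)/2n$, where $n\ge2$, $i\in\{1,2\}$ and $l(w_1)\le0$. Then $m_0$ is even, $x(w_0)=1/2$ and $f(w_1)=dm_0(n-i)/2n$.

For $(n,i)=(2,2)$ we have $\Lambda=\frac12\ZZ^2$, and $(n,i)=(2,1)$ gives (f). For $(n,i)=(3,2)$ we have $3w_1\equiv w_0$, so $6x(w_1)$ is odd, and we get (a) or (b).

In all other cases $n\ge2i$, so $f(w_1)<1$ forces $dm_0=2$. Moreover $w_2=2w_1-w_0$ lies in $S_-$. By symmetry let $x(w_1)=1-\vartheta$ with $1/2n\le\vartheta\le i/2n$. Then \eqref{eq:star} for $w_2$ reads
\[
1-2i/n<1/2-2\vartheta.
\]
Thus $n<4i-2$, so $i=2$ and $n\in\{4,5\}$. If $n=4$, then $w_1$ has order four, so $\vartheta=1/4$ and the inequality fails. If $n=5$, then $\vartheta=1/10$, which is (c).

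\case{Step 2: four impossible configurations.}
In each column below, $w$ cannot be tight if $f(w')\ge6/\delta$.
\[
\begin{array}{c|c|c|c|c}
\delta&9&10&14&15\\ \hline
\delta w&(1,2)&(2,3)&(4,3)&(3,2)\\
\delta w'&(5,1)&(4,1)&(2,5)&(3,7)\\
w'\bmod\ZZ^2&-4w&-3w&-3w&-4w
\end{array}
\]
Indeed $w'\in S$, and tightness makes $x(w')$ or $y(w')$ at most $4/\delta$.

\case{Step 3: the case $S_0=\emptyset$.}
Choose $w_\pm\in S_\pm$ such that $\conv(0,w_+,w_-)$ has least area. This triangle has no further lattice points, so $w_+,w_-$ is a basis of $\Lambda$. Write
\[
E_0=aw_+-bw_-,\qquad E_1=a'w_--b'w_+,\qquad b,b'\ge0.
\]
Applying $A$ gives $a,a'\ge2$. Applying $l$ gives $m_0\ge a+b$ and $m_1\ge a'+b'$. Moreover
\[
\delta=aa'-bb',\qquad w_+=(a',b)/\delta,\qquad w_-=(b',a)/\delta.
\]
We have $f(w_++w_-)\ge\min(l(w_+),-l(w_-))\ge1$, so $w_++w_-\notin S$. This means
\begin{equation}\label{eq:sum}
aa'-bb'\le a+a'+b+b'.
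\end{equation}
By symmetry assume $b\le b'$.

Let $b=0$. Then $b'/a'\le f(w_-)<1$, and \eqref{eq:sum} becomes $(a-1)(a'-1)\le b'+1\le a'$. If $a=2$, we are in Step~1 with $n=a'$. Otherwise $(a,a',b')=(3,2,1)$. Then $3\mid m_0$ and $f(w_-)=dm_0/6$, which gives (e).

Let $b\ge1$. Lemma~\ref{le:farey} applies to $w_-$ and yields
\[
b'(a+b)\le\delta f(w_-)\le2(a+b')-2\delta/h\le2(a+b')-2.
\]
Thus $(b'-2)(a-1)+b'(b-1)\le0$, so $b=1$ and $b'\le2$. If $b'=2$, equality holds throughout. Then $w_-=(2,a)/\delta$ is tight of order $\delta=2a+4$. So $a$ is odd and $a(a'-2)=6$. Hence $(a,a')=(3,4)$ and $\delta=10$, which Step~2 excludes with $w'=w_+$.

There remains $b=b'=1$, where \eqref{eq:sum} reads $(a-1)(a'-1)\le4$. Let $a\le a'$. If $a=2$, then $\delta=2a'-1\le9$, and $a'+1\le\delta f(w_+)\le\delta-2$ gives $\delta\ge7$. So $K=2$ and $F\ge3$ for $w_-=(1,2)/\delta$. By the lemma $\delta=9$ and $w_-$ is tight, which Step~2 excludes with $w'=w_+$.

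Hence $a=a'=3$ and $\delta=8$. From $f(w_\pm)\le6/8$ we get $d=1$, $l(w_\pm)=\pm1$ and $m_0=m_1=4$. Since $w_-\equiv3w_+$, the value $x(w_+)=6/8$ is impossible. This leaves~(d).

\case{Step 4: the case $S_0\ne\emptyset$.}
The kernel of $l$ on $\Lambda$ is generated by $w=(m_1,m_0)/\delta$, so $w\in S$. Its order is $\delta/g$, where $g=\gcd(m_0,m_1)$. Lemma~\ref{le:farey} gives
\[
K(dm_0m_1+g)+g\le\delta\le(K+1)(m_0+m_1),\qquad dm_0m_1\le2(m_0+m_1-g).
\]
Let $m_0\le m_1$. The last inequality forces $d=1$, and $m_0=2$ or $(m_0,m_1)=(3,4)$. For $(3,4)$ it is an equality, so $w$ is tight and $\delta=14$, which Step~2 excludes.

So let $(m_0,m_1)=(2,m)$. Then $K(m+g-2)\le m+2-g$. If $K\ge2$, then $K=2$, $m=3$, $\delta=15$ and $w$ is tight, which is again excluded. Thus $K=1$ and $2m+2\le\delta\le2m+4$.

The lattice $\Lambda$ is generated by $w$ and a vector with $l=1$, which we can take to be $E_0/2$ or $w_+=(E_0+w)/2$. The first case is Step~1. In the second, $w_+\in S$, and by symmetry $x(w_+)=1-\vartheta$ with $\vartheta<1/2$. Now $x(w)=1-2\vartheta>2m/\delta$ gives $\vartheta=1/\delta$ and $\delta\ge2m+3$. The point
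\[
5w_+-3E_0=\Bigl(\frac{5m-\delta}{2\delta},\frac5\delta\Bigr)
\]
lies in $S_-$, and \eqref{eq:star} for it reads $5m-\delta<\delta-5$. Together with $\delta\le2m+4$ this gives $m=2$ and $\delta=8$, which is (g).
\end{proof}

\section{Canonical threefold singularities with two-torus action}

We first determine the defining data of the non-toric singularities. The class groups are computed in Subsection~\ref{sub:final}.

\subsection{At most two multiple leaves}

\begin{proposition}\label{prop:two}
The non-toric canonical singularities of index $\imath\ge2$ with at most two multiple leaves are among Nos.~6--18, 31 and~32. All of these are canonical.
\end{proposition}

\begin{proof}
Choose $p_0,p_1$ such that all other leaves have height one. If the height $m_i$ at $p_i$ is one, we take for $p_i$ a point with coefficient $\sigma$. Let $e$ generate $N\cap\ker u$. After translations we have $\Delta_p=[0,d_pe]+\sigma$ and $c_p=1$ for $p\ne p_0,p_1$. Put $d=\sum d_p$. Since $X$ is not toric, $dm_0\ge2$ and $dm_1\ge2$.

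Let $C$ be the union of $C_{p_0}$ and the mirror image of $C_{p_1}$ under $l\mapsto-l$. It is convex, as $\Delta_{p_0}+\Delta_{p_1}\subseteq\sigma$. Since $c_{p_0}+c_{p_1}=0$, the function $A$ is linear on $C$, with denominator $\imath$. On the other leaves $A\ge l$. So canonicity is a condition on $C$ alone.

Choose top columns $P_0,P_1\in C$ of the two leaves. Let $E_0,E_1$ be their images in $\Lambda=(\ZZ\times N)/\ZZ e$. Then $C$ maps onto $\cone(E_0,E_1)$, and $A$ and $l$ become the functions of Subsection~\ref{sub:plane}. In particular $\zeta=\imath(m_0+m_1)/\delta$. Define $x(s,t)$ by requiring $sP_0+tP_1+x(s,t)e$ to be a lattice point. Since $P_0/m_0+P_1/m_1+[0,de]\subseteq\sigma$, the cone $C$ contains
\[
C'=\bigcup_{s,t\ge0}\bigl(sP_0+tP_1+[0,f(s,t)]\,e\bigr).
\]
Condition~\eqref{eq:star} says exactly that $C'$ has no lattice point with $0<A<1$, so it holds. Replacing $e$ by $-e$ and translating the $\Delta_p$ accordingly reverses these segments and exchanges $x$ with $y$.

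\case{Case 1: $S_+$ or $S_-$ is empty.}
Say $S_+=\emptyset$. Enlarge $C$ to $C^+$ by replacing $\Delta_{p_0}$ with $\Delta_{p_0}+[0,de]$. The cone $C^+$ is still convex, and $C^+\cap\{A=1\}$ is a lattice polygon by Lemma~\ref{le:basic}\,(1). A lattice point of $C^+$ with $0<A<1$ would map to $S$, hence have $l\le0$ and lie in $C$. So Theorem~\ref{th:II} applies. The polygon has an edge over $E_0$ of length at least $dm_0\ge2$, so it is of type (ii) or (iii).

In type (ii), the lattice $\Lambda$ has the basis $E_0,E_1/\imath$. The form $l$ takes coprime values $m,-k$ on it. Completing $l$ to a coordinate system by a form with values $\mu,\mu'$ gives No.~31.

In type (iii) we have $dm_0=2$ and $C=C'$, of type $\frac1{2n}(n-1,1,-1,-1)$. Here $m_0+m_1=n\zeta$, and $l$ has the value $(m_0-\zeta)/2$ on the generator. For $m_0=2$, the condition $l(\Lambda)=\ZZ$ means $4\mid\zeta$, which is No.~6. For $m_0=1$ it means that $\zeta$ is odd. As $X$ is not toric, we then have $m_1\ge2$ and two points with $d_p=1$. This is No.~7. Conversely, all these are canonical, because $C\subseteq C^+$.

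\case{Case 2: $\Lambda=\frac12\ZZ^2$.}
By Lemma~\ref{le:basic}\,(2), $P_i$ is the only column over $E_i$. All other columns in $C$ lie over $(1/2,1/2)$. We have $S=\{E_0/2,E_1/2\}$ and $x(E_i/2)=1/2$, and there is no further condition. Writing $m_0=2k$ and $m_1=2k'$ gives No.~32.

\case{Case 3: the remaining cases.}
By Proposition~\ref{prop:plane} these are (a)--(g). Suppose first that $C=C'$. Then $X$ is canonical, and it remains to impose $l(\Lambda)=\ZZ$ and $m_0,m_1\ge2$. Case (a) gives No.~8, and (c)--(g) give Nos.~14--18. Case (b) gives Nos.~11 and~12 for $(m_0,d)=(2,2)$, according to the partition $d=\sum d_p$. It gives No.~13 for $(m_0,d)=(4,1)$.

If $C\ne C'$, some column lies outside $C'$. After reversing $e$ if necessary, it is
\[
R=s_RP_0+t_RP_1-\rho e,\qquad \rho>0,\quad s_R,t_R\ge0,\quad s_R+t_R=1.
\]
We claim that no such lattice point exists in $C$ if $x(s,t)=1-1/\delta$ for some $(s,t)\in S$ with $s,t>0$. In this situation $P_0$, $P_1$ and $z=sP_0+tP_1-e/\delta$ form a lattice basis. We may choose $R$ such that $\conv(P_0,P_1,R)$ has no further lattice points. Then $P_0,P_1,R$ generate the sublattice on which $A$ is integral, and this has index $\imath$. Hence
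\[
z=\frac1\imath R+\Bigl(s-\frac{s_R}\imath\Bigr)P_0+\Bigl(t-\frac{t_R}\imath\Bigr)P_1.
\]
The coefficients lie in $\frac1\imath\ZZ$ and exceed $-1/\imath$, so they are non-negative. Thus $z\in C$, although $A(z)<1$. This proves the claim.

The claim applies to both $x$ and $y$ in (b), (c), (d), (f), (g), and to $y$ in (a) and~(e). There remains $x$ in (a) and (e). It vanishes where $A=1$, so $\rho$ is an integer. By Lemma~\ref{le:basic}\,(2), $R$ does not lie over $E_0$. Over the generator $w=(s,t)$, the cone spanned by $P_0,P_1,R$ prolongs the segment of $C'$ by $\lambda\rho$, where $\lambda=\min(s/s_R,t/t_R)$. So we need $\lambda\rho<1-x(w)$.

In (e) we have $\lambda\ge1/3=1-x(w)$, so there is no $R$. In (a) we have $1-x(w)=1/2$, and $t_R=\frac13,\frac23,1$ gives $\lambda=\frac14,\frac12,\frac13$. Hence $R=P_1-e$ or $R=(2P_0+P_1)/3-e$. They cannot both occur, since their midpoint is excluded. Adjoining one of them gives $C=C'\cup\cone(P_0,P_1,R)$, which has no lattice points over $S$. These are Nos.~9 and~10.
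\end{proof}

\subsection{Three multiple leaves}

\begin{proposition}\label{prop:three}
The canonical singularities of index $\imath\ge2$ with three multiple leaves are among Nos.~19--30, 33 and~34. All of these are canonical.
\end{proposition}

\begin{proof}
Choose top columns $P_p=(m_p;v_p)$. Let $\chi>0$ and $Z\in I$ be the number and the point attached to them by Lemma~\ref{le:basic}\,(1). The multiple leaves have heights $(m,2,2)$, $(3,3,2)$, $(4,3,2)$ or $(5,3,2)$, with $1/\chi=m,6,12,30$. So $Z\in N$, except possibly for $(m,2,2)$ with $m$ odd, where $2Z\in N$.

Let $\eta\in N^*$ be primitive with $\eta(Z)=0$. The numbers $\theta_p=\eta(v_p)/m_p$ have sum zero. If all are integers, put $\nu=1$. Otherwise the list of heights shows that exactly two are not, and that these are congruent to $-1/\nu$ and $1/\nu$, with $\nu\in\{2,3\}$. We call their leaves \emph{twisted}, and put $\varepsilon_p=1$ and $\varepsilon_p=-1$ for them. For all other leaves put $\varepsilon_p=0$.

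On each leaf we use the coordinates $(\xi,l,A)$, where $\xi=\nu(\eta(v)-\theta_pl)$. On $\Pi_p$ we omit $A$. Then $Z=(0,0,1)$ and $P_p=(0,m_p,1)$. The pairs $(\xi,l)$ that come from lattice points are the integral ones with $\xi\equiv\varepsilon_pl\bmod\nu$. For lattice points $z_p=(1;w_p)$, almost all equal to $(1;0)$, the vector $\sum w_p\in N$ has
\begin{equation}\label{eq:glue}
\xi=\sum\xi(z_p),\qquad A=2+\sum(A(z_p)-1).
\end{equation}

Call a lattice point of some $\Pi_p$ \emph{outer} if $\xi>0$. Let $q$ be the maximum of $\xi$ on $I$. By Lemma~\ref{le:basic}\,(1), outer points exist if $q>0$. Substituting an outer point $(\xi,l)$ for $P_p$ in that lemma gives the following estimate, which is trivial for $l=0$:
\begin{equation}\label{eq:q}
q\ge\frac{\xi}{1-l\kappa_p}\ge\xi,\qquad\text{where }\kappa_p=\frac1{m_p}-\chi\ge0.
\end{equation}
In particular $\Pi_p$ then contains the rectangle $[0,\xi]\times[0,l]$.

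We choose the sign of $\eta$ such that $q>0$. If the side $\xi<0$ is non-empty, we apply the same analysis to $-\eta$. Every column other than the $P_p$ is outer for $\eta$ or for $-\eta$. Finally, $\Pi_p$ contains $(0,0)$, $(q,0)$ and $(0,m_p)$. So every lattice point $(\xi,l,A)$ with $\xi>0$, $l\ge0$ and $A<1$ must pass the test
\begin{equation}\label{eq:test}
A<\xi/q+l/m_p.
\end{equation}

\case{Case 1: $Z\in N$.}
By Lemma~\ref{le:basic}\,(2), $A$ is integral on the planes $\xi=0$. So on each lattice, $A$ modulo $\ZZ$ is an additive function of $\xi$. By~\eqref{eq:glue}, the two twisted leaves give the same function. Hence there is $\gamma=g/\imath$, with $0<g<\imath$ and $\gcd(g,\imath)=1$, such that the lattices are given by
\[
\xi\equiv\varepsilon_pl\bmod\nu,\qquad A\equiv\gamma\xi\bmod1.
\]
Outer points have $\imath\mid\xi$, so $q\ge\imath$. To \emph{test $(\xi,l)$} means to apply~\eqref{eq:test} with $A$ the fractional part of $\gamma\xi$. For $\nu=1$, the test $(1,0)$ fails.

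\case{Case 1.1: $\nu=3$.}
The heights are $(3,3,2)$. The value of $\kappa_p$ is $1/6$ on the twisted leaves, $1/3$ on the leaf of height two, and $5/6$ elsewhere. The tests $(3,0)$ and $(1,1)$ give $\imath\le3g\le\imath+2$. If $g\ge2$, then $2g<\imath$, and the test $(2,1)$ gives $2g<2+\imath/3\le2+g$, which is absurd. So $g=1$ and $\imath\le3$.

Let $\imath=3$. The side $\xi<0$ is empty, since it would have $g=2$. The test $(2,1)$ gives $q<6$. By~\eqref{eq:q}, the only possible outer points are $(3,j)$, with $j\le1$, in the leaf of height two. Conversely, for these $q\le9/2$. The twisted polygons are triangles, and all their tests follow from $(1,1)$ and $(2,1)$, which hold. On the other leaves $A$ is integral. This is No.~21.

Let $\imath=2$. The test $(3,0)$ gives $q<6$. By~\eqref{eq:q}, the candidates are $(2,2)$ and $(4,1)$ for $\varepsilon_p=1$, and $(2,1)$ for $\varepsilon_p=-1$. The first is twice the lattice point $(1,1,1/2)$, and it is also the midpoint of $(0,3)$ and $(4,1)$. So only the last candidate survives, and $q=12/5$. Conversely, a lattice point of $C_p$ with $\xi\ge0$ and $A=1/2$ could then only be $(1,1,1/2)$, which lies outside its leaf. Using one side or both gives Nos.~19 and~20.

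\case{Case 1.2: $\nu=2$.}
The test $(2,0)$ gives $\imath=2$, or else $2g=\imath+1$ and $q<2\imath$. In the latter case an outer point has $\xi=\imath$, which is odd. So a twisted polygon contains $(\imath,1)$ and $(0,2)$, and its leaf contains the lattice point
\begin{equation}\label{eq:odd}
\Bigl(1,1,\frac{\imath+1}{2\imath}\Bigr)=\frac1\imath(\imath,1,1)+\frac{\imath-1}{2\imath}(0,2,1).
\end{equation}
This is impossible, so $\imath=2$. Now $A$ is non-integral only on the twisted leaves, at points with $\xi$ and $l$ odd. A twisted polygon cannot contain $(\pm2,2)$. By the rectangle property it has no outer point with $l>0$, so it is the triangle $\conv(I,P_p)$. Let $2k$ and $2$ be the heights of the twisted leaves. The only remaining condition is the test $(1,1)$ on each side:
\[
1/2<1/q+1/2k.
\]
For $k=1$ it always holds, and we get No.~33.

For $k\ge2$ it implies $q<4$, so outer points have $\xi=2$. A point $(2,1)$ in a leaf of height one would give $q\ge2/\chi\ge8$. The third multiple leaf has $\kappa_p=1/2-1/2k$. So a column $(2,j)$ in it satisfies the condition exactly when $j(k-1)<2$. Thus each side carries at most one column, with $j=0$, or with $j=1$ and $k=2$. If the third height is three, we get Nos.~22 and~23. If it is two, we get Nos.~24--28.

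\case{Case 2: $Z\notin N$.}
The heights are $(m,2,2)$ with $m\ge3$ odd, and we call the first leaf \emph{long}. The vector $2Z$ is primitive, since $X$ is canonical. Modulo $2N$ it is the sum of the two non-zero classes $v_p$ with $m_p=2$. So $\eta$ is odd on both, $\nu=2$, and the leaves of height two are twisted.

The lattice $N$ is generated by $(0,0,2)$ and $(2,0,\beta)$ for some $0\le\beta<2$. The untwisted lattices are generated over $N$ by $(0,1,1)$. For the long leaf this holds because $\frac2m(Z-P_p)=(0,-2,0)$ is a lattice vector. A twisted lattice contains $(0,2,1)$, so it is generated over $N$ by one of the points $(1,1,(\beta\pm1)/2)$. By~\eqref{eq:glue}, each sign occurs once.

If $\beta=1$, then $\imath=1$. If $\beta=0$, the only lattice points with $0\le l/m_p\le A$ and $0<A<1$ are the $(\xi,1,1/2)$, with $\xi$ odd, in one twisted leaf. So $X$ is canonical exactly when this leaf has a single top column. This is No.~34.

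Now let $\beta$ have denominator $h\ge2$. An outer point with $\xi$ even has $2h\mid\xi$. One with $\xi$ odd lies in a twisted leaf and has $l=1$ and $(\beta\xi\pm1)/2\equiv1\bmod2$. In particular $h\mid\xi$, and $\xi$ determines the leaf. So either $q\ge2h$, or
\begin{equation}\label{eq:small}
h\text{ and }\beta h\text{ are odd},\quad (h,1)\text{ is the only outer point},\quad q=\frac{2hm}{m+2}\ge\frac{6h}5.
\end{equation}
If $\beta<1$, then \eqref{eq:test} for $(2,0,\beta)$ forces $\beta=1/h$ and~\eqref{eq:small}. This is excluded by~\eqref{eq:odd}, with $h$ in place of $\imath$.

So $\beta=1+g/h$ with $0<g<h$. If $2g<h$, then \eqref{eq:test} for $(4,0,2g/h)$ forces $g=1$ and~\eqref{eq:small}. But $g$ is even under~\eqref{eq:small}. Hence $h\le2g$. The point $(2,1,g/h)$ in the lattice of the long leaf gives
\[
g/h<2/q+1/m.
\]
For $q\ge2h$ this yields $m(g-1)<h\le2g$, so $(g,h)=(1,2)$ by coprimality. Under~\eqref{eq:small} it yields $m(g-1)<h+2\le2g+1$, so $(g,h,m)=(2,3,3)$. Changing the sign of $\eta$ replaces $\beta$ by $2-\beta<1$, so the side $\xi<0$ is empty.

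For $\beta=5/3$ the data are now determined, with $q=18/5$. This is No.~30.

For $\beta=3/2$, the point $(6,0,1/2)$ gives $q<12$. So outer points have $\xi\in\{4,8\}$. Those with $\xi=4$ and $l>0$ lie in the long leaf and have $l$ even. Those with $\xi=8$ have $l>0$, and lie in the long leaf by~\eqref{eq:q}. In both cases the long polygon would contain $(4,2)$, either by the rectangle property or as the midpoint of $(0,3)$ and $(8,1)$. But this point is twice the lattice point $(2,1,1/2)$. So $(4,0)$ is the only outer point and $q=4$. This is No.~29.

Conversely, we list the lattice points with $0<A<1$, $0\le\xi\le q$ and $0\le l\le m_pA$. They are the $(2,l,\beta-1)$ with $l$ odd in the long leaf and, for $\beta=3/2$, the point $(3,1,3/4)$ in a twisted leaf. The polygons concerned are triangles, and these points satisfy~\eqref{eq:test}. So Nos.~29 and~30 are canonical.
\end{proof}

\subsection{Proof of the theorems and the corollary}\label{sub:final}

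\begin{proof}[Proof of Theorems~\ref{th:few} and~\ref{th:many}]
Theorem~\ref{th:II} and Propositions~\ref{prop:two} and~\ref{prop:three} give all defining data, together with $\imath$ and $\zeta$. It remains to put them in the stated form. The character group of $\Cl(X)$ consists of the solutions of $P\tau=0$ over $\QQ/\ZZ$, and the rows of $Q$ parametrize these solutions. In the toric case the columns of $P$ are the vertices of $\mathsf P\times\{\imath\}$, and (i)--(v) give Nos.~1--5.

In Proposition~\ref{prop:two} let $C=C'$. Attach the unknowns $s,t,\tau_p,\tau_p'$ to the columns $P_0$, $P_1$, $(1;d_pe)$, $(1;0)$. The system reads
\[
(s,t)\in\Lambda/\ZZ^2,\qquad \tau_p+\tau_p'=m_0s,\qquad \sum d_p\tau_p=x(s,t).
\]
For $d=1$ it says that $Q$ is the type $(s,t,x,y)$. For $d=2$ it gives Nos.~7, 11 and~12; in No.~7 the variable of $P_0$ is eliminated by a relation. In Nos.~9 and~10, the first row of $Q$ is the linear relation among the five columns. Adjoining $R$ to the columns of No.~8 enlarges their span by index one and three, respectively. This leaves the torsion groups $\ZZ/6$ and $\ZZ/2$.

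In Case~1 of Proposition~\ref{prop:three}, translate the points $(\varepsilon_p,1,\varepsilon_p\gamma)$ of the twisted leaves and $(0,1,1)$ of the others to $(1;0)$. This is allowed by~\eqref{eq:glue}. Use the basis $(\nu,0,\nu\gamma),Z$ of $N$. A point $(\xi,l)\in\Pi_p$ becomes
\[
\Bigl(l;\frac{\xi-\varepsilon_pl}\nu,1-\gamma\xi\Bigr)\ \text{ if }\varepsilon_p\ne0,\qquad
\Bigl(l;\frac\xi\nu,1-\gamma\xi-l\Bigr)\ \text{ if }\varepsilon_p=0.
\]
In Case~2 use instead the points $(\pm1,1,\pm(\beta+1)/2)$ and $(0,1,1)$, and the basis $(2,0,\beta),2Z$. This gives the blocks of Nos.~33 and~34, and the following ones. The top column comes first, followed by the possible further columns.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
\text{No.}&B_0&B_1&B_2\\ \hline
19,20&(3;-1,1),(1;-1,2)&(3;1,1),(1;1,0)&(2;0,-1)\\
21&(3;-1,1)&(3;1,1)&(2;0,-1),(j;1,-j)\\
22\text{--}28&(2k;-k,1)&(2;1,1)&(m;0,1-m),(j;1,-j),\\
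&&&\quad(j';-1,2-j')\\
29&(2k+1;0,-k),(0;2,-1)&(2;-1,0)&(2;1,1)\\
30&(3;0,-1)&(2;-1,0),(1;1,-1)&(2;1,1)
\end{array}
\]
Each system has four equations and is solved by substitution. For instance, for Nos.~22--28 we obtain
\begin{gather*}
\tau_2=k\tau_1+\omega,\qquad\tau_3=(k-1)\tau_1-2\tau_5+\omega,\qquad\tau_4=\tau_5+\omega,\\
2\omega=0,\qquad(2k-m(k-1))\tau_1+(2m-j-j')\tau_5=(m+j)\omega,
\end{gather*}
with $\tau_5=0$ if the fifth column is absent. The results are the rows of Theorem~\ref{th:few}.
\end{proof}

Corollary~\ref{cor} can now be read off from the two lists.

\begin{remark}\label{rem:compare}
We compare our lists with the arXiv text of~\cite{BH}, marking its numbers by the prefix BH. Our series 31, 32, 33 and 34 correspond to BH\,59a--b, to BH\,57b and~58, to BH\,57a, and to BH\,56. Apart from misprints, the differences are as follows.
\begin{enumerate}
\item BH\,38--47 and BH\,50--53 are not canonical. For their defining matrices, $\Lambda$ contains $w=(1/3,1/3)$ and $f(w)\ge2/3$. Since $x(w)\in\frac13\ZZ$, this violates~\eqref{eq:star}. For example, BH\,41 is a quotient of $T_1^{2\zeta-2}+T_2^2+T_3T_4=0$ by a group containing $\frac13(1,1,1,1)$, and these weights give the discrepancy $-1/3$.
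\item BH\,49, 59c and 59d are not canonical. They have two top columns over an imprimitive vector of $\Lambda$, contrary to Lemma~\ref{le:basic}\,(2).
\item The members of Nos.~9--12 with $\zeta=2$ are missing from~\cite{BH}.
\item The class group of BH\,4 and the degree matrix of BH\,30 have to be replaced by those of Nos.~4 and~6.
\end{enumerate}
\end{remark}

\end{document}
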